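\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\tpi}{\widetilde\pi_\mu}
\newcommand{\tio}{\widetilde\iota_\mu}

\begin{document}

\title[Reduction of symplectic-like Lie algebroids by basic forms]
{Reduction of symplectic-like Lie algebroids by basic forms, with an
application to canonical covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

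\begin{abstract}
We give a short proof of the Marsden--Weinstein reduction theorem for
symplectic-like Lie algebroids, due to Marrero, Padr\'on and
Rodr\'{\i}guez-Olmos. The reduced Lie algebroid is defined by its differential,
which acts on basic forms by Cartan's formula. No quotient theorem for Lie
algebroids and no integration theorem is needed. The same method yields the
analogue of cotangent bundle reduction for all momentum values at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let a Lie group $G$ act symplectically on $(M,\Omega)$ with equivariant momentum
map $J:M\to\g^*$. By the theorem of Marsden and Weinstein \cite{MW}, the space
$J^{-1}(\mu)/G_\mu$ is symplectic whenever the isotropy group $G_\mu$ acts
freely and properly on $J^{-1}(\mu)$. The classical proof has two parts. Linear
algebra shows that the kernel of $\Omega$ on $J^{-1}(\mu)$ consists of the
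vectors tangent to the $G_\mu$-orbits. The restricted form is therefore basic,
and it descends to a closed nondegenerate form.

When $TM$ is replaced by a Lie algebroid $A\to M$, a third task appears. The
reduced vector bundle must be made into a Lie algebroid before the word
``closed'' has a meaning. The purpose of this note is to show that the descent
of basic forms performs this task as well.

\subsection{Quotients of Lie algebroids}
Marrero, Padr\'on and Rodr\'{\i}guez-Olmos \cite{MPR} consider actions of a
connected group $G$ on $A$ whose infinitesimal generators are the complete lifts
of sections $\psi(\xi)$, $\xi\in\g$. They extend such an action to the tangent
group $TG$ and prove that, in the free and proper case, $A/TG$ is a Lie algebroid
\cite[Theorem 3.6]{MPR}. Their argument uses morphic vector fields \cite{MX} to
see that $G$ acts by automorphisms, and Palais' integration theorem on the
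universal cover of $G$ to see that $\psi$ is equivariant. They then form the Lie
algebroid $A/G$, show that $\psi(\g)/G$ is an ideal in it, and identify the
quotient with $A/TG$. The quotient theorem also appears in
\cite[Theorem 2.4.5]{Rob}. In \cite[\S2.2]{BIL}, where equivariance is part of
the definition, it is deduced from the theorem on ideal systems
\cite[Theorem 4.4.3]{Mac}.

We reduce the differential instead of the bracket. The forms on the vector
bundle $A/TG$ are the basic forms on $A$. By Cartan's formula they are preserved
by the differential, and a differential on the forms of a vector bundle is the
same thing as a Lie algebroid structure (Proposition \ref{quotient}).

\subsection{Reduction in the symplectic-like case}
The main theorem of \cite{MPR}, Theorem 3.11 there, concerns a Lie algebroid with
a closed nondegenerate $2$-form $\Omega$ and a Hamiltonian action by complete
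lifts. The momentum map lifts to a map $J^T:A\to\g^*\times\g^*$, and the theorem
asserts that $\Omega$ induces a closed nondegenerate $2$-form on a Lie algebroid
\[
A_\mu=(J^T)^{-1}(0,\mu)/TG_\mu\longrightarrow J^{-1}(\mu)/G_\mu .
\]
We prove this as Theorem \ref{main}. We assume only that $G_\mu$ acts freely and
properly on $J^{-1}(\mu)$, since the regular value and constant rank hypotheses
of \cite{MPR} follow from this. Apart from the elementary calculus of forms, the
proof quotes only the regular value theorem, partitions of unity, and the fact
that a free and proper action defines a principal bundle.

Reduction by a Lie subalgebroid and a symmetry group had been treated earlier in
\cite{IMMMP}, through a criterion on brackets of projectable sections. The
closest later work is that of Lin, Loizides, Sjamaar and Song \cite{LLSS}. They
observe that a presymplectic form on a Lie algebroid is basic for its kernel,
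develop reduction by the null foliation, and prove a Hamiltonian reduction
theorem \cite[Theorem 3.2.1]{LLSS} for momentum maps with more general targets
than $\g^*$. We do not treat those targets.

The tools used here are not new. The description of a Lie algebroid by its
differential is standard \cite{Va}. The calculus of basic forms goes back to
H.~Cartan \cite{Ca}, and it was used for the equivariant cohomology of Lie
algebroids by Ginzburg \cite{Gi}; see also \cite{Me}. Reducing a structure by
reducing an associated graded algebra is a familiar device in graded geometry
\cite{CZ}. The linear algebra is that of \cite{MW} and \cite[Lemma 3.10]{MPR}.
Our contribution is the short proof that these tools give when the basic forms
are used to define the reduced Lie algebroid.

\subsection{Reduction of canonical covers}
The principal application in \cite{MPR} is to the canonical cover $\T^AA^*$ of
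the fiberwise linear Poisson structure on $A^*$, which generalizes $T(T^*M)$. Its
reduction is described there in three stages: $\mu=0$, then $G_\mu=G$, then
arbitrary $\mu$ \cite[Theorems 5.1--5.3]{MPR}. In Sections \ref{s:cover} and
\ref{s:redcover} we obtain the three results from one identity between Liouville
forms. The map involved is the momentum shift of cotangent bundle reduction
\cite{AM,Ku}, as it is in \cite{MPR}. The proof of the main theorem does not
depend on these two sections.

\section{Lie algebroids and their forms}\label{s:forms}

For a vector bundle $A\to M$ we write $\F(A)=\bigoplus_k\Gamma(\wedge^kA^*)$, and
we call the elements of this algebra \emph{forms on $A$}. A derivation of $\F(A)$
is a local operator, determined by its values in degrees $0$ and $1$. A vector
bundle map $F:A\to A'$ induces a pull-back $F^*:\F(A')\to\F(A)$. The pull-back is
injective if $F$ is surjective on the base and on each fiber.

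A \emph{Lie algebroid} structure on $A$ consists of a Lie bracket on $\Gamma(A)$
and a bundle map $\rho:A\to TM$ such that
$\lb X,fY\rb=f\lb X,Y\rb+\rho(X)(f)Y$. Its \emph{differential} is the derivation
$d$ of degree one of $\F(A)$ given on functions and $1$-forms by
\begin{equation}\label{d}
df(X)=\rho(X)f,\qquad
d\alpha(X,Y)=\rho(X)\alpha(Y)-\rho(Y)\alpha(X)-\alpha(\lb X,Y\rb).
\end{equation}
It satisfies $d^2=0$. A bundle map $F$ between Lie algebroids is a
\emph{morphism} if $F^*d=dF^*$, and a \emph{Lie subalgebroid} is a subbundle with
a Lie algebroid structure whose inclusion is a morphism. We recall why $d$ may be
taken as the definition of the structure.

\begin{proposition}[\cite{Va}]\label{dual}
Let $A$ be a vector bundle. Every derivation $d$ of degree one of $\F(A)$ with
$d^2=0$ is the differential of a unique Lie algebroid structure.
\end{proposition}

\begin{proof}
Read \eqref{d} as the definition of $\rho(X)$ and of $\alpha(\lb X,Y\rb)$. Since
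$d$ is a derivation, the first is a vector field and the second is
$C^\infty(M)$-linear in $\alpha$. The resulting bracket is skew and satisfies the
Leibniz rule. The equation $d^2f=0$ says that $\rho$ preserves brackets. Given
this, $d^2\alpha(X,Y,Z)=\alpha\big(\sum_{\rm cyc}\lb\lb X,Y\rb,Z\rb\big)$, so
$d^2\alpha=0$ is the Jacobi identity.
\end{proof}

As a first use of this description we treat level sets.

\begin{lemma}\label{level}
Let $A\to M$ be a Lie algebroid, $J:M\to\mathbb R^r$ a smooth map and
$N=J^{-1}(\mu)$. Suppose that $T_xJ\circ\rho:A_x\to\mathbb R^r$ is onto for all
$x\in N$. Then the kernels $B_x$ of these maps form a Lie subalgebroid $B\to N$.
\end{lemma}

\begin{proof}
By hypothesis $N$ is a closed submanifold, $B$ is a vector bundle over $N$, and
$\rho(B)\subset TN$. Let $\iota:B\to A$ be the inclusion. A partition of unity
shows that $\iota^*:\F(A)\to\F(B)$ is onto. By Proposition \ref{dual}, it is
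enough to show that $d$ preserves $\ker\iota^*$.

Near a point of $N$, complete $dJ_1,\dots,dJ_r$ to a frame of $A^*$ by $1$-forms
$e^j$. Then $\iota^*dJ_i=0$ and the $\iota^*e^j$ are a frame of $B^*$. So a form
$\alpha\in\ker\iota^*$ is locally $\sum_i dJ_i\wedge\beta_i+\sum_Ic_Ie^I$, where
the $e^I$ are the monomials in the $e^j$ and $c_I|_N=0$. As $\rho(B)\subset TN$,
we also have $\iota^*dc_I=0$. Every term of $d\alpha$ has a factor $dJ_i$, $c_I$
or $dc_I$, and hence $\iota^*d\alpha=0$.
\end{proof}

\section{Reduction of symplectic-like Lie algebroids by basic forms}
\label{s:main}

\subsection{Actions by complete lifts and basic forms}
Let $\Phi$ be a left action of a Lie group $G$ on a Lie algebroid $A\to M$ by
vector bundle automorphisms, covering an action $(g,x)\mapsto gx$ on $M$. Let
$\psi:\g\to\Gamma(A)$ be linear. We put $\psi_x(\xi)=\psi(\xi)(x)$, write $i_\xi$
for contraction with $\psi(\xi)$, and set $\Lie_\xi=di_\xi+i_\xi d$. The symbol
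$\Phi_g^*$ always denotes the pull-back of forms.

The \emph{complete lift} of $X\in\Gamma(A)$ is the vector field on $A$ that acts
as $di_X+i_Xd$ on forms of degrees $0$ and $1$, regarded as functions on $A$.
Following \cite{MPR}, the action is \emph{by complete lifts} if $\psi$ is a Lie
algebra anti-morphism and the infinitesimal generator of each $\xi\in\g$ is the
complete lift of $\psi(\xi)$. The latter condition says that
\begin{equation}\label{cartan}
\frac{d}{dt}\Big|_{t=0}\Phi_{\exp t\xi}^*=\Lie_\xi\qquad(\xi\in\g)
\end{equation}
in degrees $0$ and $1$. Both sides are derivations, so \eqref{cartan} then holds
in all degrees. In degree $0$ it reads $\rho(\psi(\xi))=\xi_M$.

\begin{lemma}\label{commute}
If $G$ is connected and \eqref{cartan} holds, then
\begin{equation}\label{auto}
\Phi_g^*\,d=d\,\Phi_g^*\qquad(g\in G).
\end{equation}
\end{lemma}

\begin{proof}
Put $U_t=\Phi^*_{\exp t\xi}$. Since $\Lie_\xi d=di_\xi d=d\Lie_\xi$, every form
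$\alpha$ satisfies
\[
\frac{d}{dt}\,U_t\,d\,U_{-t}\alpha=U_t(\Lie_\xi d-d\Lie_\xi)U_{-t}\alpha=0 .
\]
This proves \eqref{auto} for exponentials, and these generate $G$.
\end{proof}

Identify $TG$ with $G\times\g$ by left translation, so that its product is
$(g,\xi)(h,\eta)=(gh,\eta+\Ad_{h^{-1}}\xi)$. Suppose that $\psi$ is equivariant:
\begin{equation}\label{equiv}
\Phi_g(\psi_x(\xi))=\psi_{gx}(\Ad_g\xi)\qquad(g\in G,\ \xi\in\g,\ x\in M).
\end{equation}
Then the formula
\begin{equation}\label{TG}
(g,\xi)\cdot a=\Phi_g(a+\psi_x(\xi)),\qquad a\in A_x,
\end{equation}
defines an action of $TG$, because
$(g,\xi)\cdot((h,\eta)\cdot a)=\Phi_{gh}(a+\psi_x(\eta+\Ad_{h^{-1}}\xi))$. This
is the affine action of \cite{MPR}. We call a form $\alpha$ \emph{basic} if
$\Phi_g^*\alpha=\alpha$ and $i_\xi\alpha=0$ for all $g$ and $\xi$.

\begin{proposition}\label{quotient}
Let a Lie group $H$, not necessarily connected, act on a Lie algebroid $B\to N$
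so that \eqref{cartan}, \eqref{auto} and \eqref{equiv} hold. Suppose that the
action on $N$ is free and proper. Then:
\begin{enumerate}
\item $B/TH$ is a vector bundle over $N/H$, and the projection $q:B\to B/TH$ is a
fiberwise surjective bundle map with kernel $\psi_x(\h)$ at $x$;
\item $q^*$ is an isomorphism from $\F(B/TH)$ onto the algebra of basic forms;
\item $B/TH$ has a unique Lie algebroid structure for which $q$ is a morphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\rho(\psi(\xi))=\xi_N$ and the action is free, each $\psi_x$ is injective.
The spaces $\psi_x(\h)$ thus form a subbundle $K$, which is invariant by
\eqref{equiv}. The forms on $E=B/K$ are the forms on $B$ killed by all $i_\xi$.
Over the domain of a local section $s$ of the principal bundle $N\to N/H$, the
action identifies $E$ with $H\times s^*E$. Hence $E/H$ is a vector bundle,
locally equal to $s^*E$, and its forms are the invariant forms on $E$. By
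\eqref{TG}, the fibers of the surjective submersion $B\to E/H$ are the
$TH$-orbits. This proves (1) and (2).

If $\alpha$ is basic, then $d\alpha$ is invariant by \eqref{auto}, and
\[
i_\xi d\alpha=\Lie_\xi\alpha-di_\xi\alpha=0
\]
by \eqref{cartan}. So $d$ preserves the algebra of basic forms, and (3) follows
from (2) and Proposition \ref{dual}.
\end{proof}

\subsection{The reduction theorem}
A \emph{symplectic-like} Lie algebroid is a Lie algebroid $A\to M$ with a
nondegenerate $2$-form $\Omega$ such that $d\Omega=0$. An action by complete
lifts is \emph{Hamiltonian with equivariant momentum map} $J:M\to\g^*$ if
\begin{equation}\label{ham}
\Phi_g^*\Omega=\Omega,\qquad i_\xi\Omega=dJ_\xi,\qquad
J(gx)=J(x)\circ\Ad_{g^{-1}},
\end{equation}
where $J_\xi=\langle J,\xi\rangle$. For $a\in A_x$ we put
$J^T(a)=(T_xJ(\rho(a)),J(x))\in\g^*\times\g^*$.

\begin{theorem}[{cf.\ \cite[Theorem 3.11]{MPR}}]\label{main}
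Let a connected Lie group $G$ act by complete lifts on a symplectic-like Lie
algebroid $(A,\Omega)$, the action being Hamiltonian with equivariant momentum
map $J$. Let $\mu\in\g^*$, and suppose that $G_\mu$ acts freely and properly on
$N=J^{-1}(\mu)$. Then:
\begin{enumerate}
\item $T_xJ\circ\rho$ is onto for all $x\in N$, and $B=(J^T)^{-1}(0,\mu)$ is a
Lie subalgebroid over $N$ on which $TG_\mu$ acts by \eqref{TG};
\item $A_\mu=B/TG_\mu$ is a vector bundle over $N/G_\mu$, with a unique Lie
algebroid structure for which the projection $\tpi:B\to A_\mu$ is a morphism;
\item if $\tio:B\to A$ is the inclusion, there is a unique $2$-form $\Omega_\mu$
on $A_\mu$ with
\[
\tpi^*\Omega_\mu=\tio^*\Omega,
\]
and $(A_\mu,\Omega_\mu)$ is symplectic-like.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{First step: equivariance.}
Lemma \ref{commute} gives \eqref{auto}. The equivariance of $J$ says that
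$\Phi_g^*J_{\Ad_g\xi}=J_\xi$. Applying $d$ and using \eqref{ham}, we obtain for
$a\in A_x$
\[
\Omega(\psi_{gx}(\Ad_g\xi),\Phi_ga)=\Omega(\psi_x(\xi),a)
=\Omega(\Phi_g\psi_x(\xi),\Phi_ga).
\]
Since $\Omega$ is nondegenerate, \eqref{equiv} follows.

\emph{Second step: the level set.}
Let $x\in N$. If $\psi_x(\xi)=0$, then $\xi_M(x)=0$, so $\exp t\xi$ fixes $x$. It
then fixes $\mu=J(x)$, and $\xi=0$ because $G_\mu$ acts freely. Thus $\psi_x$ is
injective on $\g$. The identity
\[
\langle T_xJ(\rho(a)),\xi\rangle=dJ_\xi(a)=\Omega(\psi_x(\xi),a)
\]
now shows that $T_xJ\circ\rho$ is onto and that its kernel $B_x$ is the
$\Omega$-orthogonal $\psi_x(\g)^\perp$. By Lemma \ref{level}, $B$ is a Lie
subalgebroid. Moreover
\[
T_xJ(\rho(\psi_x(\xi)))=T_xJ(\xi_M(x))=-\mu\circ\mathrm{ad}_\xi,
\]
which vanishes exactly when $\xi\in\g_\mu$. Therefore
\begin{equation}\label{kernel}
\ker(\tio^*\Omega)_x=B_x\cap B_x^\perp=B_x\cap\psi_x(\g)=\psi_x(\g_\mu).
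\end{equation}

\emph{Third step: the quotient.}
The group $G_\mu$ preserves $N$, $\Omega$ and $\psi(\g)$, so it preserves $B$. By
\eqref{kernel}, the sections $\psi(\xi)$ with $\xi\in\g_\mu$ restrict to sections
of $B$. For $g\in G_\mu$ and $\xi\in\g_\mu$, the surjection $\tio^*$ commutes
with $d$, $\Phi_g^*$ and $i_\xi$. Hence \eqref{cartan}--\eqref{equiv} hold for
the action of $G_\mu$ on $B$. This completes (1), and Proposition \ref{quotient}
gives (2).

The form $\tio^*\Omega$ is invariant, and so it is basic by \eqref{kernel}. Thus
it equals $\tpi^*\Omega_\mu$ for a unique $\Omega_\mu$. This form is closed,
because $\tpi^*$ is injective and $\tpi^*d\Omega_\mu=\tio^*d\Omega=0$. It is
nondegenerate because, by \eqref{kernel}, $\tio^*\Omega$ and $\tpi$ have the same
kernel.
\end{proof}

\begin{remark}
By (1), $\mu$ is a regular value of $J$ and $T_xJ\circ\rho$ has constant rank on
$N$, as is assumed in \cite{MPR}. The anti-morphism property of $\psi$ was not
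used. It does matter that Proposition \ref{quotient} allows disconnected groups:
for $G=SL(2,\mathbb R)$, the isotropy group of a hyperbolic $\mu$ has two
components.
\end{remark}

The base of a symplectic-like Lie algebroid carries the Poisson bracket
$\{f_1,f_2\}=\Omega(\Ham_{f_1},\Ham_{f_2})$, where $i_{\Ham_f}\Omega=df$
\cite{LMM}. The reduced bracket is identified as in \cite[Theorem 3.13]{MPR}.

\begin{corollary}
In Theorem \ref{main}, let $\pi_\mu:N\to N/G_\mu$ be the projection. If
$f_1,f_2\in C^\infty(M)$ are $G$-invariant and $f_j|_N=\bar f_j\circ\pi_\mu$,
then $\{\bar f_1,\bar f_2\}_\mu\circ\pi_\mu=\{f_1,f_2\}|_N$.
\end{corollary}

\begin{proof}
We have $\Omega(\Ham_{f_j},\psi(\xi))=\xi_Mf_j=0$, so $\Ham_{f_j}(x)\in B_x$ for
$x\in N$. The identities $\tio^*df_j=\tpi^*d\bar f_j$ and
$\tio^*\Omega=\tpi^*\Omega_\mu$ give
$\tpi(\Ham_{f_j}(x))=\Ham_{\bar f_j}(\pi_\mu(x))$. Now evaluate the second
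identity on $\Ham_{f_1}(x)$ and $\Ham_{f_2}(x)$.
\end{proof}

\section{The canonical cover and its momentum map}\label{s:cover}

\emph{The Lie algebroid $\T^AA^*$.}
Let $A\to M$ be a Lie algebroid of rank $n$, and let $p:A^*\to M$ be the dual
bundle. The \emph{canonical cover} is the vector bundle
\[
\T^AA^*=\{(a,v)\in A\times TA^*:\rho(a)=Tp(v)\}\longrightarrow A^*
\]
of rank $2n$. It is a Lie algebroid \cite{HM,LMM}. Its anchor is the projection
$\pr_2$ to $TA^*$, and its bracket is componentwise on pairs formed by a section
of $A$ and a vector field. Both projections $\pr_1$ and $\pr_2$ are morphisms.
Since $\T^AA^*$ is a subbundle of $p^*A\oplus TA^*$, the pull-backs under $\pr_1$
and $\pr_2$ locally generate $\F(\T^AA^*)$. In particular, a bundle map $F$ from
a Lie algebroid to $\T^AA^*$ is a morphism as soon as $\pr_1\circ F$ and
$\pr_2\circ F$ are morphisms.

The Liouville form is $\lambda_A(a,v)=\beta(a)$ for $v\in T_\beta A^*$, and
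$\Omega_A=-d\lambda_A$. Let $e^j$ be a local frame of $A^*$, with fiber
coordinates $y_j$. The forms $\pr_1^*e^j$ and $dy_j$ are a coframe of $\T^AA^*$,
and $\lambda_A=\sum_j y_j\,\pr_1^*e^j$. Thus
\[
\Omega_A=\sum_j\pr_1^*e^j\wedge dy_j-\sum_jy_j\,\pr_1^*de^j .
\]
The last sum contains no $dy_j$. Hence $\Omega_A$ is nondegenerate, and so is
$\Omega_A-\pr_1^*b$ for every $2$-form $b$ on $A$.

\medskip
\emph{The lifted action.}
Let a connected Lie group $G$ act on $A$ by complete lifts. There is now no
symplectic form on $A$ from which to deduce \eqref{equiv}, but the computation of
Lemma \ref{commute} gives it.

\begin{lemma}[{\cite[Proposition 3.4]{MPR}}]\label{equivariance}
The map $\psi$ satisfies \eqref{equiv}.
\end{lemma}

\begin{proof}
For a $1$-form $\alpha$, \eqref{d} gives
$[\Lie_\eta,i_\xi]\alpha=\alpha(\lb\psi(\eta),\psi(\xi)\rb)
=-i_{[\eta,\xi]}\alpha$. With $U_t=\Phi^*_{\exp t\eta}$ and
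$\xi_t=\Ad_{\exp t\eta}\xi$, it follows that
\[
\frac{d}{dt}\,U_t\,i_{\xi_t}U_{-t}\alpha
=U_t\big([\Lie_\eta,i_{\xi_t}]+i_{[\eta,\xi_t]}\big)U_{-t}\alpha=0 .
\]
So $\Phi_g^*\,i_{\Ad_g\xi}=i_\xi\,\Phi_g^*$ on $1$-forms when $g=\exp\eta$. This
is \eqref{equiv} for exponentials, and hence for all $g\in G$.
\end{proof}

Let $G$ act on $A^*$ by $g\beta=\beta\circ\Phi_{g^{-1}}$, and on $TA^*$ by the
tangent lift. Put
\[
g(a,v)=(\Phi_ga,gv),\qquad \psi^T(\xi)=(\psi(\xi),\xi_{A^*}),\qquad
J(\beta)=\beta\circ\psi_x\quad(\beta\in A_x^*).
\]
The first two expressions lie in $\T^AA^*$, by \eqref{auto} and \eqref{cartan} in
degree $0$.

\begin{proposition}\label{lift}
This action on $(\T^AA^*,\Omega_A)$ is by complete lifts with respect to
$\psi^T$, and it is Hamiltonian with equivariant momentum map $J:A^*\to\g^*$.
\end{proposition}

\begin{proof}
Both components of $\psi^T$ are anti-morphisms. The projections $\pr_1$ and
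$\pr_2$ are equivariant morphisms that carry $\psi^T(\xi)$ to $\psi(\xi)$ and
$\xi_{A^*}$. Identity \eqref{cartan} holds on $A$ by hypothesis and on $TA^*$ by
the classical Cartan formula. So it holds on local generators of $\F(\T^AA^*)$,
and therefore on all forms.

The form $\lambda_A$ is invariant, hence so is $\Omega_A$ by Lemma \ref{commute}.
As $i_\xi\lambda_A=J_\xi$, we get $0=\Lie_\xi\lambda_A=dJ_\xi-i_\xi\Omega_A$.
Finally, $J$ is equivariant by Lemma \ref{equivariance}.
\end{proof}

\section{Reduction of the canonical cover at an arbitrary value}
\label{s:redcover}

We keep the notation of Section \ref{s:cover} and assume that $G$ acts freely and
properly on $M$. Fix $\mu\in\g^*$ and put $H=G_\mu$. Each $\psi_x$ is injective,
so $N=J^{-1}(\mu)$ is an affine subbundle of $A^*$ of rank $n-\dim G$. The group
$H$ acts freely and properly on $M$, and hence on $N$. Proposition \ref{lift} and
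Theorem \ref{main} give the reduction
\[
\tpi:B=\{(a,v)\in\T^AA^*:v\in TN\}\longrightarrow(\T^AA^*)_\mu
\]
with its form $\Omega_\mu$. Lemmas \ref{commute} and \ref{equivariance} and
Proposition \ref{quotient} give a Lie algebroid $C=A/TH$ of rank $n-\dim H$, with
projection $q:A\to C$.

\medskip
\emph{The magnetic term.}
Choose any $H$-invariant $1$-form $\alpha_\mu$ on $A$ such that
$i_\xi\alpha_\mu=\mu(\xi)$ for $\xi\in\h$. One example is
$\mu\circ\theta\circ\rho$, where $\theta$ is a principal connection form on
$M\to M/H$. The form $d\alpha_\mu$ is $H$-invariant, and
$i_\xi d\alpha_\mu=\Lie_\xi\alpha_\mu-d(\mu(\xi))=0$ for $\xi\in\h$. So there is
a unique $2$-form $b_\mu$ on $C$, necessarily closed, with
\begin{equation}\label{magnetic}
q^*b_\mu=d\alpha_\mu .
\end{equation}

\emph{The morphism.}
If $\beta\in N$ lies over $x$, then $\beta-\alpha_\mu(x)$ vanishes on
$\ker q_x=\psi_x(\h)$. Hence
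\begin{equation}\label{shift}
\beta-\alpha_\mu(x)=f(\beta)\circ q_x
\end{equation}
defines a smooth $H$-invariant map $f:N\to C^*$. The induced map $N/H\to C^*$ is
a fiberwise injective map of affine bundles over $M/H$. It is therefore an
embedding onto an affine subbundle of codimension $\dim G-\dim H$.

The maps $q$ and $f$ both cover $M\to M/H$, and $q$ respects the anchors. So
\[
F:B\to\T^CC^*,\qquad F(a,v)=(q(a),Tf(v)),
\]
is well defined. It is a morphism because both of its components are. It is
$H$-invariant and kills $\psi^T(\h)$, so $F=\Upsilon\circ\tpi$ for a bundle map
$\Upsilon$ over the embedding $N/H\to C^*$. Since $\tpi^*$ is injective and
commutes with $d$, the map $\Upsilon$ is a morphism.

\medskip
\emph{Comparison of the forms.}
Equation \eqref{shift} says that
\[
F^*\lambda_C=\tio^*(\lambda_A-\pr_1^*\alpha_\mu).
\]
Applying $-d$ and using \eqref{magnetic}, we obtain
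$F^*(\Omega_C-\pr_1^*b_\mu)=\tio^*\Omega_A=\tpi^*\Omega_\mu$. Thus
$\Upsilon^*(\Omega_C-\pr_1^*b_\mu)=\Omega_\mu$. As $\Omega_\mu$ is nondegenerate,
$\Upsilon$ is injective on fibers. Its source has rank $2n-\dim G-\dim H$ and its
target has rank $2n-2\dim H$. So $\Upsilon$ is bijective, on the base and on the
fibers, exactly when $\dim H=\dim G$. We have proved the following.

\begin{theorem}[{\cite[Theorem 5.3]{MPR}}]\label{cover}
Let a connected Lie group $G$ act freely and properly by complete lifts on a Lie
algebroid $A$. Let $\mu\in\g^*$ and $C=A/TG_\mu$. Every $G_\mu$-invariant
$1$-form $\alpha_\mu$ on $A$ with $i_\xi\alpha_\mu=\mu(\xi)$ for $\xi\in\g_\mu$
determines an embedding of Lie algebroids
\[
\Upsilon:(\T^AA^*)_\mu\to\T^CC^*\qquad\text{with}\qquad
\Upsilon^*(\Omega_C-\pr_1^*b_\mu)=\Omega_\mu,
\]
where $b_\mu$ is given by \eqref{magnetic}. The map $\Upsilon$ is an isomorphism
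exactly when $\g_\mu=\g$.
\end{theorem}

The case $G_\mu=G$ is \cite[Theorem 5.2]{MPR}. For $\mu=0$ one may take
$\alpha_\mu=0$, so that $b_\mu=0$, and this is \cite[Theorem 5.1]{MPR}.

\section{Conclusions}

Written on forms, the definition of an action by complete lifts is Cartan's
formula \eqref{cartan}. Each of the three auxiliary constructions in the original
proof of Theorem \ref{main} then reduces to one identity. The theory of morphic
vector fields is replaced by $\Lie_\xi d=d\Lie_\xi$. The integration argument for
the equivariance of $\psi$ is replaced by the differential of
$\Phi_g^*J_{\Ad_g\xi}=J_\xi$. The construction of the quotient bracket, whether
by ideals, ideal systems or projectable sections, is replaced by
$i_\xi d\alpha=\Lie_\xi\alpha-di_\xi\alpha$. The remainder is the classical
argument of Marsden and Weinstein.

\end{document}
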